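\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbb P}
\newcommand{\calh}{\mathcal H}
\newcommand{\calc}{\mathcal C}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Hadamard powers of typical matrices of every rank]
{Hadamard powers preserving the positivity of typical matrices of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
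By a theorem of FitzGerald and Horn, the critical exponent for entrywise powers to preserve the positivity of all $n\times n$ matrices is $n-2$. Guillot, Khare, and Rajaratnam showed that prescribing the rank $k\ge2$ does not lower this number. We show that for typical matrices the rank does govern the critical exponent, through the solution $\gamma$ of $\binom{\gamma+k-1}{k-1}=n$. For the sample correlation matrix of rank $k$ of $n$ independent Gaussian variables, with high probability all powers above $(1+o(1))\gamma$ are positive definite, while below $(1-o(1))\gamma$ only the polynomial powers are positive semidefinite. This holds uniformly in $2\le k\le n$, for both the even and the odd power functions. We also prove that $\lceil\gamma\rceil-1$ is exactly the essential infimum of the critical exponents of rank $k$ matrices with positive entries. For $k=2$ this number is $n-2$.
\end{abstract}
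\maketitle

\section{Introduction and main results}

Let $\bp_n$ be the cone of real positive semidefinite $n\times n$ matrices, and write $f[A]:=(f(a_{ij}))$. Raising the entries of a correlation matrix to a power is a common way to suppress weak correlations, for instance in the analysis of gene networks \cite{ZH}. One then wants to know whether the result is still in $\bp_n$. The entries can have either sign, so we consider, for $\alpha>0$, the even and odd powers
\[ \phi_\alpha(t):=|t|^\alpha,\qquad \psi_\alpha(t):=\sign(t)|t|^\alpha. \]

The worst case is well understood. FitzGerald and Horn \cite{FH} proved that the powers preserving positivity on the matrices in $\bp_n$ with nonnegative entries form the set $\N\cup[n-2,\infty)$. The same threshold holds for $\phi_\alpha$ and $\psi_\alpha$ \cite{BE,Hiai,GKR}. Recently Bouthat and Guillot \cite{BG} characterized all entrywise preservers on positive intervals in fixed dimension.

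Guillot, Khare, and Rajaratnam \cite{GKR} raised the question of the role of rank. The rank of a sample correlation matrix is set by the sample size, which is often far smaller than $n$, and the powers used in practice are far below $n-2$. They found that the threshold is $n-2$ for every rank $k\ge2$. However, their examples of rank exactly $k$ are small perturbations of rank two matrices. Such examples do not say which powers preserve the positivity of a typical matrix of rank $k$. We answer that question here, for all $k$.

\begin{definition}
Given $A\in\bp_n$, set
\[ \calh^\phi(A):=\{\alpha>0:\phi_\alpha[A]\in\bp_n\},\qquad
\CE^\phi(A):=\inf\{\alpha\ge0:(\alpha,\infty)\subset\calh^\phi(A)\}, \]
and define $\calh^\psi(A)$, $\CE^\psi(A)$ in the same way. We drop the superscript if $A$ has positive entries. Given integers $2\le k\le n$, set
\[ D(\alpha):=\binom{\alpha+k-1}{k-1}=\prod_{j=1}^{k-1}\Big(1+\frac\alpha j\Big), \]
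and let $\gamma=\gamma(n,k)\in[1,n-1]$ be the solution of $D(\gamma)=n$.
\end{definition}

For an integer $L\ge0$, $D(L)$ is the dimension of the space of forms of degree $L$ in $k$ variables.

Let $x_1,\dots,x_n$ be independent uniform points on the unit sphere $S^{k-1}\subset\R^k$, and let $A_{n,k}:=(x_i\cdot x_j)$. This matrix has the law of the sample correlation matrix of $n$ independent Gaussian variables observed $k+1$ times. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[Main result]\label{Tmain}
Fix $0<\delta<1$, and let $k=k(n)$ be any sequence with $2\le k\le n$. With high probability, $A=A_{n,k}$ has the following properties.
\begin{enumerate}
\item $\phi_\alpha[A]$ and $\psi_\alpha[A]$ are positive definite for all $\alpha\ge(1+\delta)\gamma$.
\item For all $0<\alpha\le(1-\delta)\gamma$, we have $\alpha\in\calh^\phi(A)$ if and only if $\alpha\in2\N$, and $\alpha\in\calh^\psi(A)$ if and only if $\alpha\in-1+2\N$.
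\end{enumerate}
In particular, $\CE^\phi(A_{n,k})/\gamma$ and $\CE^\psi(A_{n,k})/\gamma$ tend to $1$ in probability, uniformly in $k$.
\end{theorem}

Table \ref{Tab} spells out the threshold. It drops from $n$ to $\sqrt{2n}$ already at rank three, and it is bounded once $k$ is a positive power of $n$. For a sense of scale, $\gamma(20000,49)<3$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Rank & Worst case \cite{GKR} & Critical exponent of $A_{n,k}$, up to $1+o(1)$\\ \hline\hline
$k=2$ & $n-2$ & $n$\\ \hline
$k=o(\log n)$ & $n-2$ & $((k-1)!\,n)^{1/(k-1)}$\\ \hline
$k\sim b\log n$ & $n-2$ & $uk$, where $(1+u)\log(1+u)-u\log u=1/b$\\ \hline
$k/\log n\to\infty$ & $n-2$ & $\log n/\log(k/\log n)$\\ \hline
$k=n^{1/s+o(1)}$ & $n-2$ & $s$\\ \hline
\end{tabular}
\vspace*{2ex}
\caption{Worst case and typical critical exponents in rank $k$}\label{Tab}
\end{table}

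Our second result is exact and involves no probability. Together with Theorem \ref{Tmain}, it shows that outside a null set no rank $k$ matrix has an asymptotically smaller critical exponent than $A_{n,k}$.

\begin{theorem}\label{Tgeneric}
Let $2\le k\le n$, and write $A=X^TX$ for $X\in\R^{k\times n}$.
\begin{enumerate}
\item For almost every $X$, both $\CE^\phi(A)$ and $\CE^\psi(A)$ are at least $\lceil\gamma\rceil-2$. If moreover $A$ has positive entries, then $\CE(A)\ge\lceil\gamma\rceil-1$.
\item For all $X$ in a nonempty open set, $A$ has positive entries and $\calh(A)=\N\cup(\lceil\gamma\rceil-1,\infty)$.
\end{enumerate}
\end{theorem}

As $\gamma(n,2)=n-1$, the FitzGerald--Horn exponent is the rank two case of this dimension count. Corollary \ref{Cdensity} below gives bounds for points that are neither independent nor uniform.

The closest earlier results concern the two ends of the range of $k$. In rank two, Jain \cite{Jain} proved that every matrix $(1+y_iy_j)$ with distinct $y_i>0$ has critical exponent $n-2$. See also \cite{BD} for the powers of individual matrices. In full rank, Baslingker \cite{Bas} located the transition for $\phi_\alpha$ on Wishart matrices with at least $n$ degrees of freedom. His result gives the threshold $1$ at $k=n$.

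There is also a large literature on random matrices $(f(x_i\cdot x_j))$ with $n$ of the order of a fixed power of $k$; see \cite{CS,FM,GMMM,LY,KNH}. The last row of Table \ref{Tab} is what that theory suggests. We borrow from it the splitting of a kernel matrix into a part of low degree, a multiple of the identity, and an error. In the other rows the relevant degrees grow with $n$, and for small $k$ the error is not small compared with the multiple of the identity. What is new here is:
\begin{itemize}
\item a single threshold, with its sharp constant, for every rank;
\item control of all real powers at once, including those arbitrarily close to an integer;
\item the exact generic lower bound of Theorem \ref{Tgeneric}.
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{Sgeneric} proves Theorem \ref{Tgeneric}. In Section \ref{Sexp} we expand the power functions in spherical harmonics and estimate the remainders. The two parts of Theorem \ref{Tmain} are proved in Sections \ref{Sabove} and \ref{Sbelow}. Section \ref{Send} treats other distributions and lists what remains open.

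\section{Critical exponents of generic matrices}\label{Sgeneric}

Throughout, $h_\alpha$ denotes either $\phi_\alpha$ or $\psi_\alpha$. We call an integer \emph{admissible} if it is even and $h=\phi$, or odd and $h=\psi$. Thus $h_\alpha$ is a polynomial exactly when $\alpha$ is admissible, and then $h_\alpha[A]\in\bp_n$ by the Schur product theorem. We also use that theorem through the identities
\begin{equation}\label{Eschur}
\psi_{\alpha+1}[A]=A\circ\phi_\alpha[A],\qquad \phi_{\alpha+1}[A]=A\circ\psi_\alpha[A].
\end{equation}
They carry positive semidefiniteness from $\alpha$ to $\alpha+1$. They also carry positive definiteness if $A$ has a positive diagonal.

\begin{proof}[Proof of Theorem \ref{Tgeneric}]\hfill

\noindent{\bf (1) The lower bound.}
It suffices to show that if $1\le L<\gamma$ is admissible, then for almost every $X$ there are $\alpha$ arbitrarily close to $L$ with $h_\alpha[A]\notin\bp_n$. Passing to a principal submatrix, assume $n=D(L)+1$.

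Form the $n\times D(L)$ matrix of monomials of degree $L$ evaluated at the columns $x_i$ of $X$. Its signed maximal minors $u_1,\dots,u_n$ are nonzero polynomials in $X$, and $\sum_iu_iq(x_i)=0$ for every form $q$ of degree $L$. Hence $\alpha\mapsto u^Th_\alpha[A]u$ vanishes at $L$. If no $a_{ij}$ is zero, its derivative at $L$ is
\[ F(X):=\sum_{i,j}u_iu_ja_{ij}^L\log|a_{ij}|. \]
We need $F\ne0$ almost everywhere. By analyticity, it is enough to show that $F$ does not vanish on any open set.

Suppose it does. Choose $X$ in that set with $u_1u_2\ne0$, and with $a_{22}a_{1j}\ne a_{12}a_{2j}$ for all $j\ne2$. This is possible since $k\ge2$. Replace $x_1$ by $x_1+tx_2$. Then $a_{12}$ has a simple zero at $t=-a_{12}/a_{22}$, and no entry other than $a_{12}=a_{21}$ vanishes there. Continue $F$ analytically in $t$ along a loop based at $0$ that winds once around this zero and around no other zero of an entry. This changes $F$ by $4\pi i\,u_1u_2a_{12}^L\ne0$, a contradiction.\medskip

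\noindent{\bf (2) Sharpness.}
We use a multivariate form of the example in \cite{FH}. Let $L=\lceil\gamma\rceil-1$, so that $D(L)<n\le D(L+1)$. Choose $y_1,\dots,y_n\in\R^{k-1}$ at which polynomials of degree at most $L+1$ interpolate arbitrary data, and let $Y=(y_i\cdot y_j)$. Then $\sum_{j=0}^{L+1}Y^{\circ j}\ge cI$ for some $c>0$, while $\sum_{j=0}^{L}Y^{\circ j}$ has a unit null vector $u$. For $A=(1+\epsilon\,y_i\cdot y_j)$ and small $\epsilon>0$,
\[ A^{\circ\alpha}=\sum_{j\ge0}\binom\alpha j\epsilon^jY^{\circ j}. \]
If $0<\alpha\le L+1$, then $|\binom\alpha j|\le|\binom\alpha{L+1}|$ for $j>L+1$. If $L\le\alpha\le L+1$, then also $\binom\alpha j\ge1\ge\binom\alpha{L+1}\ge0$ for $j\le L$. Therefore, with error terms uniform in $\alpha$,
\begin{align*}
A^{\circ\alpha}&\ge\binom\alpha{L+1}\epsilon^{L+1}(c-O(\epsilon))I\ge0 &&(L\le\alpha\le L+1),\\
u^TA^{\circ\alpha}u&\le\binom\alpha{L+1}\epsilon^{L+1}(c-O(\epsilon))<0 &&(L-1<\alpha<L,\ L\ge1).
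\end{align*}
By \eqref{Eschur}, $\calh(A)=\N\cup(L,\infty)$. This conclusion survives small changes of the $y_i$ and positive rescalings of the columns $(1,\sqrt\epsilon\,y_i)$ of $X$. So it holds on an open set.
\end{proof}

\section{Spherical expansions of the power functions}\label{Sexp}

In proving Theorem \ref{Tmain} we may take $\delta<1/4$. Passing to a subsequence, we may also assume that we are in one of four regimes:
\begin{center}
\begin{tabular}{ll}
(I) $k\le(\log n)^{0.95}$; & (II) $k>(\log n)^{0.95}$ and $k=o(\log n)$;\\
(III) $k\asymp\log n$; & (IV) $k/\log n\to\infty$.
\end{tabular}
\end{center}
From now on $n$ is large, and $c,C$ are positive constants that do not depend on $n$ or $\alpha$.

\begin{lemma}\label{Lgrowth}
Fix $0<s<s'$.
\begin{enumerate}
\item In regimes I and II, $\gamma\sim((k-1)!\,n)^{1/(k-1)}\asymp kn^{1/(k-1)}$, so that $k+\log n=o(\gamma)$. In regime III, $\gamma\asymp\log n$. In regime IV, $\gamma=o(\log n)$, $\log n\sim\gamma\log(k/\gamma)$, and $D(s\gamma)=n^{s+o(1)}$.
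\item In all regimes, $D(s'\gamma)\ge e^{c\min(k,\log n)}D(s\gamma)$ and $D(2\gamma)\le n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $\gamma^{k-1}\le(k-1)!\,n\le(\gamma+k)^{k-1}$. Next, $\log D(\alpha)=\sum_{j<k}\log(1+\alpha/j)$. So $(\log n)/k$ tends to $0$ or $\infty$ exactly when $\gamma/k$ does. Moreover, $\log D(\alpha)=\alpha\log(k/\alpha)+O(\alpha)$ for $c\le\alpha\le k$. This proves (1), and also the first inequality of (2) in regime IV. In the other regimes $\gamma\ge ck$, so each of the $k-1$ factors of $D(s'\gamma)/D(s\gamma)$ is at least $1+c$. Finally, $1+2u\le(1+u)^2$ gives $D(2\gamma)\le n^2$.
\end{proof}

Let $\sigma$ be the uniform probability measure on $S^{k-1}$. Integrals and $L^p$ norms of functions on $[-1,1]$ refer to the law of $t=x_1\cdot x_2$, whose density is proportional to $(1-t^2)^{(k-3)/2}$. We use the standard bounds
\begin{equation}\label{Ecaps}
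\Pr(1-t^2\le u^2)\le u^{k-1},\qquad \Pr(|t|\ge u)\le2e^{-ku^2/2},\qquad \E|t|^{2\alpha}\le(C\alpha/k)^\alpha\quad(\alpha\ge1/2).
\end{equation}

We recall some classical facts (see \cite{DX,Sz}). The spherical harmonics of degree $\ell$ form a space of dimension $d_\ell$ with reproducing kernel $d_\ell G_\ell(x\cdot y)$, where $|G_\ell|\le G_\ell(1)=1$. The functions $\sqrt{d_\ell}\,G_\ell$ are orthonormal, and
\begin{equation}\label{Edim}
\frac{d_{\ell+2}}{d_\ell}=\frac{(2\ell+k+2)(\ell+k-1)(\ell+k-2)}{(2\ell+k-2)(\ell+1)(\ell+2)}\quad(\ell\ge1),\qquad
\frac{d_{L+2}}{D(L)}=\frac{(k-1)(2L+k+2)}{(L+1)(L+2)}.
\end{equation}
Let $V_L\subset L^2(\sigma)$ be the space of forms of degree $L$, with $V_{-1}=0$. It is the sum of the harmonic spaces of degrees $L,L-2,\dots$. Its reproducing kernel is
\[ K_L:=d_LG_L+d_{L-2}G_{L-2}+\cdots=D(L)R_L, \]
where $R_L$ is the orthogonal polynomial of degree $L$ for $(1-t^2)^{(k-1)/2}dt$, with $R_L(1)=1$. Finally,
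\begin{equation}\label{Elaplace}
G_\ell(t)=\E\big(t+i\xi\sqrt{1-t^2}\big)^\ell,\qquad R_L(t)=\E\big(t+i\xi'\sqrt{1-t^2}\big)^L,
\end{equation}
where $\xi$ and $\xi'$ are coordinates of uniform points on $S^{k-2}$ and $S^k$.

The expansion $h_\alpha=\sum_\ell\lambda_\ell d_\ell G_\ell$ runs over admissible $\ell\ge0$. Rodrigues' formula and analytic continuation in $\alpha$ give the well-known coefficients
\begin{equation}\label{Elambda}
\lambda_\ell=\frac{\Gamma(k/2)\,\Gamma(\alpha+1)}{2^\alpha\,\Gamma(\frac{\alpha-\ell}2+1)\,\Gamma(\frac{\alpha+\ell+k}2)},\qquad
\lambda_{\ell+2}=\frac{\alpha-\ell}{\alpha+\ell+k}\,\lambda_\ell.
\end{equation}
Thus $|\lambda_\ell|$ is nonincreasing, $\lambda_\ell>0$ for $\ell<\alpha+2$, and $\lambda_\ell<0$ for $\alpha+2<\ell<\alpha+4$. For admissible $L\ge-1$, write
\[ p_L:=\sum_{\ell\le L}\lambda_\ell d_\ell G_\ell,\qquad T_L:=h_\alpha-p_L=:\lambda_{L+2}\sqrt{d_{L+2}}\;\tau_\alpha. \]
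The zeros of $\lambda_{L+2}$ in $\alpha\ge0$ are simple, and $T_L(t)$ vanishes at them for $t\neq0$. So $\tau_\alpha(t)$ is analytic in $\alpha\ge0$ for $t\ne0$. The next lemma collects what we need about the remainder $T_L$. Its constants are absolute.

\begin{lemma}\label{Lrem}
Let $\alpha>0$, and let $L\ge-1$ be admissible.
\begin{enumerate}
\item $T_L(1)>0$ if $\alpha>L$, and $T_L(1)<0$ if $L-2<\alpha<L$.
\item If $L\ge0$, then $tT_L'(t)-\alpha T_L(t)=(\alpha+L+k)\lambda_{L+2}K_L(t)$ for $t\ne0$.
\item If $\alpha\le2L+4$, then $\|\tau_\alpha\|_2^2\le2(L+3)$. If $|\alpha-L|\le2$, then $\|\tau_\alpha\|_2+\|\partial_\alpha\tau_\alpha\|_2\le C$.
\item If $\alpha\ge3k$, the expansion of $h_\alpha$ converges uniformly, and for admissible $\alpha<m\le M\le2\alpha$,
\[ \sum_{\ell\ge M}|\lambda_\ell|d_\ell\le C|\lambda_m|d_m(m/M)^{\alpha/2}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $L\ge0$. Then $T_L(1)=1-\int h_\alpha K_L=\int t^\alpha\,d\nu(t)$, where $\nu$ is a unit mass at $1$ plus a density on $(0,1)$ with the sign of $-K_L$. We apply Laguerre's form of Descartes' rule. Let $t_1,\dots,t_r$ be the $r=\lfloor L/2\rfloor$ zeros of $K_L$ in $(0,1)$, and let $t_0=1$. The operator $\prod_{j=0}^r(\partial_\alpha-\log t_j)$ turns $T_L(1)$ into the integral of $t^\alpha$ against a nonzero measure of one sign. By Rolle's theorem, $T_L(1)$ has at most $r+1$ zeros in $\alpha>-1$, counted with multiplicity. It vanishes at the $r+1$ admissible integers in $[0,L]$, and it tends to $1$ as $\alpha\to\infty$. The signs follow.

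(2) Since $th_\alpha'=\alpha h_\alpha$, the left side equals $\alpha p_L-tp_L'$. This is a polynomial of degree at most $L$ with the parity of $L$. Integrate the left side against $q(t)(1-t^2)^{(k-1)/2}dt$, where $\deg q\le L-2$. Integration by parts gives the inner product of $T_L$ with a polynomial of degree at most $L$, which is zero. So the left side is a multiple of $K_L$. Comparing leading coefficients, the multiple is $(\alpha-L)\lambda_L=(\alpha+L+k)\lambda_{L+2}$.

(3) Let $\ell_j=L+2+2j$. The orthonormal coefficients of $\tau_\alpha$ are
\[ \rho_j=\sqrt{d_{\ell_j}/d_{\ell_0}}\,\prod_{i<j}\frac{\alpha-\ell_i}{\alpha+\ell_i+k}\qquad(j\ge0). \]
Insert \eqref{Edim}, and use $(\ell+k-1)/(\alpha+\ell+k)^2\le1/(\ell+k)$. The factors containing $k$ then telescope to at most $2$, so
\begin{equation}\label{Erho}
\rho_j^2\le2\prod_{i<j}\frac{(\alpha-\ell_i)^2}{(\ell_i+1)(\ell_i+2)}.
\end{equation}
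The function $u^2/((u+1)(u+2))$ is increasing and at most $(u/(u+2))^{3/2}$. If $\alpha\le2\ell_0$, then $|\alpha-\ell_i|\le\ell_i$. Hence $\rho_j^2\le2(\ell_0/\ell_j)^{3/2}$, and these terms sum to at most $2(\ell_0+1)$.

If $|\alpha-L|\le2$, then $|\alpha-\ell_i|\le\min(\ell_i,2i+4)$. So the $i$th factor in \eqref{Erho} is at most $((i+2)/(i+3))^{3/2}$, and $|\rho_j|\le C(j+2)^{-3/4}$. Differentiating the $i$th factor of $\rho_j$ replaces $|\alpha-\ell_i|$ by at most $2$ in this estimate. Since $\ell_i\ge2i+1$, we get $|\partial_\alpha\rho_j|\le C(j+2)^{-3/4}\log(j+2)$. Both bounds are square summable.

(4) For $\ell>\alpha$ we have $|\lambda_{\ell+2}|\le e^{-2\alpha/\ell}|\lambda_\ell|$ and $d_{\ell+2}\le e^{3k/\ell}d_\ell$. The product of these two factors is at most $e^{-\alpha/\ell}\le(\ell/(\ell+2))^{\alpha/2}$. So $|\lambda_\ell|d_\ell\le|\lambda_m|d_m(m/\ell)^{\alpha/2}$ for $\ell\ge m$, and it remains to sum over $\ell\ge M$.
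\end{proof}

We also need a norm bound for kernel matrices that is uniform in $k$ and in the kernel. It follows from a standard decoupling argument and the moment form of Rudelson's inequality \cite{Rud}. The latter says that for at most $n$ independent random vectors $v_i$ in a Hilbert space, and $p\ge\log n$,
\begin{equation}\label{Erud}
\Big(\E\Big\|\sum_iv_i\otimes v_i\Big\|^p\Big)^{1/p}\le2\Big\|\sum_i\E\,v_i\otimes v_i\Big\|+Cp\,\big(\E\max_i\|v_i\|^{2p}\big)^{1/p}.
\end{equation}
The dimension of the space does not enter, since after symmetrization the noncommutative Khintchine inequality is applied in the span of the $v_i$.

\begin{lemma}\label{Lnorm}
Let $f$ be a bounded measurable function on $[-1,1]$. Let $\Lambda(f)$ be the norm of the operator with kernel $f(x\cdot y)$ on $L^2(\sigma)$. Suppose $t_0<1$ and $\Pr(|t|>t_0)\le1/n$, and put $\tilde f:=f\,{\bf 1}_{[-t_0,t_0]}$. Then with probability at least $1-e^{-\log^2n}$,
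\[ \|\tilde f[A_{n,k}]\|\le C\log^2n\,\big(n\Lambda(f)+\sqrt n\,\|f\|_2+\|\tilde f\|_\infty\big). \]
\end{lemma}

\begin{proof}
Note that $\Lambda(\tilde f)\le\Lambda(f)+\|f-\tilde f\|_1\le\Lambda(f)+\|f\|_2/\sqrt n$. The matrix $\tilde f[A_{n,k}]$ has zero diagonal. So it is four times the average, over all $J\subset\{1,\dots,n\}$, of its blocks $F_J=(\tilde f(x_i\cdot x_j))_{i\in J,j\notin J}$ padded with zeros.

Given $(x_i)_{i\in J}$, the columns of $F_J$ are independent. Their second moment matrix is the Gram matrix of the functions $x\mapsto\tilde f(x_i\cdot x)$ in $L^2(\sigma)$. By \eqref{Erud}, the norm of this Gram matrix is at most $2n\Lambda(\tilde f)^2+Cp\|f\|_2^2$ in $L^p$. By the scalar case of \eqref{Erud}, the squared length of each column is at most $2n\|f\|_2^2+Cp\|\tilde f\|_\infty^2$ in $L^p$. Taking the maximum over columns costs a factor $n^{1/p}\le e$. Applying \eqref{Erud} to the columns now gives
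\[ (\E\|F_J\|^{2p})^{1/p}\le C\big(n^2\Lambda(\tilde f)^2+pn\|f\|_2^2+p^2\|\tilde f\|_\infty^2\big). \]
Take $p=\log^2n$, average over $J$, and use Markov's inequality.
\end{proof}

\section{Powers above the threshold}\label{Sabove}

In this section we prove Theorem \ref{Tmain}(1). Here and in the next section, $A=A_{n,k}$.

When $k=o(\log n)$, the negative coefficients of $h_\alpha$ are exponentially small in $\gamma$ compared with those of degree slightly above $\gamma$. It is then enough to bound the least eigenvalue of $K_L[A]$ from below by $e^{-o(\gamma)}$. We first recall two classical tools.
\begin{itemize}
\item \emph{McDiarmid's inequality} \cite{McD}. Suppose that a function $Y$ of at most $n$ independent points changes by at most $1$ when one point is changed. Then $\Pr(Y\le\E Y-u)\le e^{-2u^2/n}$.
\item \emph{Cartan's estimate} \cite[Lecture 11]{Levin}. Suppose that $f$ is analytic on $|z|\le2er$, with $|f|\le B$ there and $|f(0)|=1$. Given $0<\beta<1$, we have $\log|f|\ge-\log(15e^3/\beta)\log B$ on $|z|\le r$, outside discs whose radii sum to at most $\beta r$.
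\end{itemize}

In regime I, a \emph{small cap} is a spherical cap of measure $n^{-1/3}$. The measure of a cap of radius $r$, divided by $r^{k-1}$, is nonincreasing in $r$. So the radius $\eta$ of a small cap is at most $\pi n^{-1/(3k-3)}$. Together with Lemma \ref{Lgrowth}, this gives
\begin{equation}\label{Eeta}
\eta\log n\to0,\qquad\log^2n=o(\gamma).
\end{equation}
The next lemma is a local Remez inequality, of the kind used for Logvinenko--Sereda theorems \cite{Kov}.

\begin{lemma}\label{Lremez}
In regime I, let $\calc$ be a small cap and $y\in\calc$. Suppose $q\in V_L$ satisfies $\|q\|_\infty\le H|q(y)|$ with $H\ge1$. Then
\[ |q(x)|\ge|q(y)|\exp\big(-C(\eta L+\log H)\log n\big) \]
for all $x\in\calc$ outside a set of measure at most $n^{-2}\sigma(\calc)$.
\end{lemma}

\begin{proof}
We may assume $q(y)=1$. Along each geodesic from $y$, the form $q$ is a trigonometric polynomial of degree at most $L$. It is therefore bounded by $He^{L|z|}$ at complex arguments $z$. Cartan's estimate with $r=2\eta$ and $\beta=n^{-3}$ gives the desired bound on $[0,2\eta]$, outside a set of length at most $4\eta n^{-3}$. In polar coordinates at $y$, the measure of the exceptional set divided by $\sigma(\calc)$ is at most
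\[ \frac{4\eta n^{-3}(2\eta)^{k-2}}{\int_0^\eta\sin^{k-2}\theta\,d\theta}\le4k\pi^{k-2}n^{-3}\le n^{-2}.\qedhere \]
\end{proof}

For the rest of this section, $L$ is the largest admissible integer with $L\le(1+\delta/2)\gamma$.

\begin{proposition}\label{Pinterp}
In regimes I and II, with high probability $K_L[A]\ge e^{-o(\gamma)}I$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lgrowth}, $e^{ck}n\le D(L)\le n^2$. Both cases use the following observation. Suppose that $s$ of the points admit $q_i\in V_L$ with $q_i(x_j)=\delta_{ij}$ and $\|q_i\|_2\le W$. Then
\begin{equation}\label{Edual}
\text{the corresponding principal submatrix of $K_L[A]$ is at least } (sW^2)^{-1}I.
\end{equation}
This is the Cauchy--Schwarz inequality applied to $\|u\|^2=\langle\sum_iu_iq_i,\sum_ju_jK_L(x_j\cdot{})\rangle$.\medskip

\noindent{\bf Case 1: Regime I.}
Let $U\subset V_L$ consist of the forms vanishing at $x_2,\dots,x_n$. Let $r(x)$ be the sum of the squares of an orthonormal basis of $U$. Equivalently, $r(x)$ is the maximum of $q(x)^2$ over unit vectors $q\in U$. By rotation invariance, the law of $r(x)$ is the same for every fixed $x$.

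Fix a small cap $\calc$ and put $Y=\int_\calc r\,d\sigma$. Then $\E Y=\sigma(\calc)\,\E\dim U\ge cn^{2/3}$. Deleting one point enlarges $U$ by at most one dimension, and so raises $Y$ by an amount in $[0,1]$. By McDiarmid's inequality, $Y\ge1$ except with probability $e^{-cn^{1/3}}$.

If $Y\ge1$, some unit vector $q\in U$ has $|q(y)|\ge1$ at a point $y\in\calc$. Also $\|q\|_\infty\le\sqrt{D(L)}\le n$. Put $W=\exp(C(\eta L+\log n)\log n)$, which is $e^{o(\gamma)}$ by \eqref{Eeta}. By Lemma \ref{Lremez}, an independent uniform point $x$ of $\calc$ satisfies $\Pr(r(x)<W^{-2})\le2n^{-2}$. As the law of $r(x)$ does not depend on $x$, the same bound holds with $x=x_1$. So a form $q_1$ as in \eqref{Edual} exists except with probability $2n^{-2}$. A union bound over the $n$ points completes this case.\medskip

\noindent{\bf Case 2: Regime II.}
Let $\theta_0=k^{0.6}/L$ and $t_0=\cos\theta_0$. We first show that
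\begin{equation}\label{Edecay}
|R_L(t)|\le2e^{-k^{0.2}/3}\qquad(|t|\le t_0).
\end{equation}
The function $y(\theta)=R_L(\cos\theta)$ solves $y''+k\cot\theta\,y'+\omega y=0$, where $\omega=L(L+k)$. So $v=-y'/y$ solves
\[ v'=\omega+v^2-kv\cot\theta,\qquad v\sim\omega\theta/(k+1)\ \text{ as }\theta\to0. \]
Note that $\theta_0\to0$ and $\omega\theta_0^2=o(k^2)$. Hence on $(0,\theta_0]$ we have $v'>0$ where $v=0$, and $v'<0$ where $v=2\omega\theta/k$. It follows that $y>0$ and $0\le v\le2\omega\theta/k$ on this interval. Then $(\theta^kv)'\ge\omega\theta^k$, so $v\ge\omega\theta/(k+1)$ and $y(\theta_0)\le e^{-k^{0.2}/3}$. Sonin's function $y^2+y'^2/\omega$ is nonincreasing on $(0,\pi/2]$, and it is at most $2y(\theta_0)^2$ at $\theta_0$. This proves \eqref{Edecay}.

We have $\Lambda(R_L)=\|R_L\|_2^2=1/D(L)$. By \eqref{Ecaps} and Lemma \ref{Lgrowth}, the probability $\pi_0:=\Pr(|t|>t_0)$ satisfies $n\pi_0\le(Ck^{-0.4})^{k-1}\le k^{-k/3}$. So Lemma \ref{Lnorm} gives $\|\tilde R_L[A]\|\le e^{-ck^{0.2}}$ with high probability.

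Join $i\neq j$ by an edge if $|a_{ij}|>t_0$, and let $s=\lceil(\log n)/k\rceil$. The expected number of subtrees of this graph with $s+1$ vertices is at most $ne^{s+1}(n\pi_0)^s=o(1)$. So with high probability every component has at most $s$ vertices. By \eqref{Ecaps}, we may also assume that $1-a_{ij}^2\ge n^{-6/(k-1)}$ for all $i\ne j$. For $i$ in a component $J$, take
\[ q_i(x)=R_{L-|J|+1}(x\cdot x_i)\prod_{j\in J\setminus\{i\}}\frac{x\cdot(x_i-a_{ij}x_j)}{1-a_{ij}^2}. \]
Then $q_i(x_j)=\delta_{ij}$ on $J$, and $\|q_i\|_2^2\le n^{6s/(k-1)}/D(L-s)$. Moreover, $D(L)\le2^sD(L-s)$. By \eqref{Edual}, the principal submatrix of $R_L[A]$ on $J$ is at least $e^{-Cs^2}I$.

The matrix $R_L[A]-\tilde R_L[A]$ is block diagonal along the components. Hence
\[ R_L[A]\ge\big(e^{-Cs^2}-2\|\tilde R_L[A]\|\big)I. \]
Since $s^2\le C(\log n)^{0.1}$ and $k^{0.2}\ge(\log n)^{0.19}$, we conclude that $K_L[A]=D(L)R_L[A]\ge I$.
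\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}(1)]
Let $\alpha_0=(1+\delta)\gamma$. By \eqref{Eschur}, it suffices to treat $\alpha\in[\alpha_0,\alpha_0+1]$ for both choices of $h$.\medskip

\noindent{\bf Case 1: Regimes I and II.}
Let $m$ be the least admissible integer above $\alpha$. By \eqref{Elambda}, $\lambda_\ell\ge\lambda_L>0$ for $\ell\le L$, and $0\le\lambda_{\ell+2}\le\lambda_\ell/2$ for $L\le\ell\le\alpha$. So $|\lambda_m|\le e^{-c\gamma}\lambda_L$. Also $d_m\le n^2$. Lemma \ref{Lrem}(4) now gives
\[ h_\alpha[A]\ge\lambda_L\big(K_L[A]-Cn^3e^{-c\gamma}I\big). \]
Since $\log n=o(\gamma)$, Proposition \ref{Pinterp} shows that with high probability the right side is positive definite for all these $\alpha$.\medskip

In the remaining two cases we choose $t_0<1$ with $\Pr(|t|>t_0)\le2n^{-3}$. With high probability no off-diagonal entry of $A$ exceeds $t_0$ in modulus. On that event, for all $\alpha$ under consideration,
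\begin{equation}\label{Esplit}
h_\alpha[A]=p_L[A]+T_L(1)I+\tilde T_L[A],\qquad p_L[A]\ge0.
\end{equation}
We will show that
\begin{equation}\label{Egoal}
T_L(1)\ge n^{-C},\qquad n\Lambda(T_L)+\sqrt n\,\|T_L\|_2+\|\tilde T_L\|_\infty\le n^{-c}\,T_L(1).
\end{equation}
This is enough. Indeed, Lemma \ref{Lnorm} and a union bound then give $h_\alpha[A]\ge\frac12n^{-C}I$ for all $\alpha$ in a grid of mesh $n^{-C-2}$. Since $|\partial_\alpha h_\alpha|\le1$ on $[-1,1]$ for $\alpha\ge1$, positive definiteness extends to the whole interval. Note that $\Lambda(T_L)=|\lambda_{L+2}|$.\medskip

\noindent{\bf Case 2: Regime III.}
Here $k$, $L$, $\alpha$, and $\alpha-L$ are all of order $\log n$. Define $t_0$ by $1-t_0^2=n^{-3/(k-1)}$, so that $t_0\le1-c$. Put $\mu=\lambda_{L+2}d_{L+2}$. By Lemma \ref{Lrem}(1),
\[ T_L(1)=\mu+T_{L+2}(1)\ge\mu. \]
Also $\mu\ge n^{-C}$, by \eqref{Elambda} and Stirling's formula. By \eqref{Edim} and Lemma \ref{Lgrowth}, $d_{L+2}\asymp D(L)\ge n^{1+c}$. Together with Lemma \ref{Lrem}(3), this bounds $n\Lambda(T_L)+\sqrt n\|T_L\|_2$ by $n^{-c}\mu$.

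For the last term in \eqref{Egoal}, integrate the equation in Lemma \ref{Lrem}(2):
\[ T_L(t)=t^\alpha T_L(1)-(\alpha+L+k)\lambda_{L+2}D(L)\,t^\alpha\int_t^1R_L(u)u^{-\alpha-1}\,du\qquad(0<t\le1). \]
The constant in front of the integral is at most $C\alpha\mu$. Splitting the integral at $t_1=\sqrt{t_0}$ gives
\[ \|\tilde T_L\|_\infty\le t_0^\alpha\,T_L(1)+C\mu\Big(t_1^\alpha+\max_{[0,t_1]}|R_L|\Big). \]
By \eqref{Elaplace}, the maximum is at most $(1-\frac12(1-t_1^2))^{L/2}+\Pr(\xi'^2>\frac12)\le n^{-c}$. This proves \eqref{Egoal}.\medskip

\noindent{\bf Case 3: Regime IV.}
Take $t_0^2=6(\log n)/k$. By Lemma \ref{Lgrowth}, $\log(k/\log n)\sim\log(k/\gamma)\sim(\log n)/\gamma$. So \eqref{Ecaps} shows that $\|h_\alpha\|_2$ and $t_0^\alpha$ are both at most $n^{-(1+\delta)/2+o(1)}$. Also
\[ D(L)\le n^{1+\delta/2+o(1)},\qquad d_{L+2}\ge D(L+2)/2\ge n^{1+\delta/2-o(1)}. \]
The Cauchy--Schwarz inequality now yields
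\[ \|p_L\|_\infty\le\sqrt{D(L)}\,\|h_\alpha\|_2\le n^{-c},\qquad n|\lambda_{L+2}|\le n\|h_\alpha\|_2/\sqrt{d_{L+2}}\le n^{-c}. \]
Hence $T_L(1)\ge1/2$. Since $\|T_L\|_2\le\|h_\alpha\|_2$ and $\|\tilde T_L\|_\infty\le t_0^\alpha+\|p_L\|_\infty$, we obtain \eqref{Egoal}.
\end{proof}

\section{Powers below the threshold}\label{Sbelow}

We now prove Theorem \ref{Tmain}(2). For small $k$ we will detect the first negative coefficient of $h_\alpha$ by a quadrature formula. The usual sampling inequalities for random points require a number of points that exceeds the dimension by a logarithmic factor \cite{CDL,FHJU}. For bounded $k$, that would give the wrong order for the threshold. We use the following version instead, in which the constant is allowed to be subexponential.

\begin{proposition}\label{Psample}
In regime I, let $M\le(1-\delta/2)\gamma$ be a nonnegative integer. With high probability,
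\[ \|q\|_\infty\le e^{o(\gamma)}\Big(\sum_{i=1}^nq(x_i)^2\Big)^{1/2}\qquad\text{for all }q\in V_M. \]
\end{proposition}

\begin{proof}
By Lemma \ref{Lgrowth}, $D(M)\le(1-2b)n$ for a constant $b>0$. Given a tuple of points $Z=(z_i)$, let $\Pi_Z$ be the orthogonal projection onto the space of vectors $u$ with $\sum_iu_iq(z_i)=0$ for all $q\in V_M$. Let $w(x;Z)\in[0,1]$ be the diagonal entry of $\Pi_{(x,Z)}$ at $x$. Adding points to $Z$ cannot decrease $w(x;Z)$. Using the column of $\Pi_{(x,Z)}$ at $x$, we also see that
\begin{equation}\label{Epredict}
w(x;Z)\,q(x)^2\le\sum_iq(z_i)^2\qquad(q\in V_M).
\end{equation}

Fix a small cap $\calc$. For $(1-b)n\le j\le n$, put $Z_j=(x_1,\dots,x_j)$ and
\[ Y_j:=\sum_{i\le j}{\bf 1}_\calc(x_i)(\Pi_{Z_j})_{ii}=\sum_{i\le j}{\bf 1}_\calc(x_i)\,w(x_i;Z_j\setminus x_i). \]
By rotation invariance, $\E Y_j=\sigma(\calc)\,\E\tr\Pi_{Z_j}\ge bn\sigma(\calc)$. Deleting a point subtracts from $\Pi_{Z_j}$ a projection of rank at most one, and so lowers $Y_j$ by an amount in $[0,1]$. By McDiarmid's inequality, $Y_j\ge bn\sigma(\calc)/2$ except with probability $e^{-cn^{1/3}}$.

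Call $Z$ \emph{bad} if $\int_\calc w(x;Z)\,d\sigma(x)<b\sigma(\calc)/4$, and let $\pi_j$ be the probability that $Z_j$ is bad. If $Z_j$ is bad, then so is each $Z_j\setminus x_i$, and the latter tuple is independent of $x_i$. Therefore
\[ \tfrac12bn\sigma(\calc)\big(\pi_j-e^{-cn^{1/3}}\big)\le\E\big[Y_j{\bf 1}_{Z_j\text{ bad}}\big]\le\tfrac14bn\sigma(\calc)\,\pi_{j-1}. \]
Thus $\pi_j\le\pi_{j-1}/2+e^{-cn^{1/3}}$. Iterating gives $\pi_n\le3e^{-cn^{1/3}}$.

The sphere is covered by at most $2^kn^{1/3}$ small caps. With high probability, $Z_n$ is bad for none of them. Then $w(\,\cdot\,;Z_n)\ge b/8$ on at least a fraction $b/8$ of each of these caps. Given $q$, apply Lemma \ref{Lremez} with $H=1$ at a point where $|q|$ is maximal. We obtain a point $x$ with $w(x;Z_n)\ge b/8$ and $|q(x)|\ge e^{-C\eta M\log n}\|q\|_\infty$. The result follows from \eqref{Epredict} and \eqref{Eeta}.
\end{proof}

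For larger $k$ we will pair $h_\alpha[A]$ with a positive semidefinite test matrix. The next lemma lets one test matrix serve a whole interval of powers. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$ for the Frobenius inner product and norm. Let $B_\alpha$ be the matrix $\tau_\alpha[A]$ with its diagonal replaced by zero.

\begin{lemma}\label{Luniform}
Let $L\ge-1$ be admissible, let $J=[L-2,L+2]\cap(0,\infty)$, and let $g$ be a bounded measurable function on $[-1,1]$. Then
\[ \E\sup_{\alpha\in J}\|B_\alpha\|_F^2\le Cn^2,\qquad
\E\sup_{\alpha\in J}\Big|\langle g[A],B_\alpha\rangle-n(n-1)\int g\tau_\alpha\Big|^2\le Cn^2\|g\|_\infty^2. \]
\end{lemma}

\begin{proof}
By rotation invariance, the entries $a_{ij}$ with $i<j$ are pairwise independent. So for fixed $\alpha$ both bounds follow from Lemma \ref{Lrem}(3). The same bounds hold with $\partial_\alpha\tau_\alpha$ in place of $\tau_\alpha$. Now use $\sup_J|f|^2\le C\int_J(|f|^2+|f'|^2)\,d\alpha$.
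\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}(2)]
We must show that with high probability $h_\alpha[A]\notin\bp_n$ for all non-admissible $0<\alpha\le(1-\delta)\gamma$. Passing to a subsequence, we may assume that $\gamma$ tends to infinity or to a finite limit.

For admissible $L$, put $d=d_{L+2}$. Let $\Pi$ be the projection onto the orthogonal complement of $\{(q(x_i))_i:q\in V_L\}$. Then $\Pi\,p_L[A]=0$. Hence, if $h_\alpha[A]$ and a test matrix $W$ are both positive semidefinite, then
\begin{equation}\label{Etest}
0\le\langle\Pi W\Pi,h_\alpha[A]\rangle=T_L(1)\tr(\Pi W\Pi)+\lambda_{L+2}\sqrt d\,\langle\Pi W\Pi,B_\alpha\rangle.
\end{equation}

In the first two cases below, $\gamma\to\infty$ and $L$ is the least admissible integer above $(1-\delta)\gamma$. By \eqref{Eschur}, it is then enough to consider $L-2<\alpha<L$. For these powers, $\lambda_{L+2}<0$ and $T_L(1)<0$.\medskip

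\noindent{\bf Case 1: Regime I.}
Let $M$ be the largest admissible integer not exceeding $(1-\delta/2)\gamma$. Let $f$ be a spherical harmonic of degree $L+2$ and norm one. By Proposition \ref{Psample} and duality, with high probability there is $u\in\R^n$ with $\|u\|\le e^{o(\gamma)}$ such that $\sum_iu_iq(x_i)=\int qf\,d\sigma$ for all $q\in V_M$.

For admissible $\ell\le M$, the number $d_\ell\,u^TG_\ell[A]u$ is then $1$ if $\ell=L+2$, and $0$ otherwise. Since $d\le n$, Lemma \ref{Lrem}(4) gives
\[ u^Th_\alpha[A]u\le\lambda_{L+2}+n\|u\|^2\sum_{\ell>M}|\lambda_\ell|d_\ell\le-|\lambda_{L+2}|\big(1-n^2e^{o(\gamma)-c\gamma}\big)<0 \]
for all $\alpha\in(L-2,L)$.\medskip

\noindent{\bf Case 2: $k>(\log n)^{0.95}$ and $\gamma\to\infty$.}
By Lemma \ref{Lgrowth}, $D(L+2)\log n=o(n)$. Take an orthonormal basis of $V_{L+2}$ consisting of spherical harmonics, and let $\Phi$ be the $n\times D(L+2)$ matrix of its values at the $x_i$. The rows of $\Phi$ are independent and isotropic, with squared length $D(L+2)$. So Rudelson's theorem \cite{Rud} gives
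\[ \E\|n^{-1}\Phi^T\Phi-I\|\le C\sqrt{D(L+2)(\log n)/n}=o(1). \]

Let $F$ consist of the $d$ columns of $\Phi$ of degree $L+2$. The other columns span the range of $I-\Pi$. Hence $\|(I-\Pi)F\|=o(\sqrt n)$ with high probability. Take $W=G_{L+2}[A]=FF^T/d$. Since $\|F\|_F^2=nd$,
\[ \|W-\Pi W\Pi\|_F\le2\|(I-\Pi)W\|_F=o(n/\sqrt d). \]
We have $\int G_{L+2}\tau_\alpha=d^{-1/2}$ and $d\le n$. Lemma \ref{Luniform} therefore shows that with high probability
\[ \langle\Pi W\Pi,B_\alpha\rangle=(1+o(1))\,n^2/\sqrt d>0 \]
for all $\alpha\in(L-2,L)$. So the right side of \eqref{Etest} is negative, and $h_\alpha[A]\notin\bp_n$.\medskip

\noindent{\bf Case 3: $\gamma\to\gamma_\infty<\infty$.}
Now $n=k^{\gamma_\infty+o(1)}$. Fix $(1-\delta)\gamma_\infty<s'<s<\gamma_\infty$ with $s\notin\N$. Passing to a principal submatrix, we replace $n$ by $\lfloor k^s\rfloor$. We must rule out the non-admissible $\alpha\in(0,s']$.

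Let $L\ge-1$ be the largest admissible integer below $s$. Then $D(L)\le n^{1-c}$, while $d\asymp k^{L+2}$ is larger than $n$. By \eqref{Eschur}, we may assume that $L-2<\alpha<L$ or $L<\alpha\le s'$.

Choose $t_0^2=C(\log k)/k$, with $C$ so large that $\Pr(|t|>t_0)\le d^{-2}$, and let $g=\tilde G_{L+2}$. By \eqref{Elaplace} and \eqref{Ecaps},
\[ \|g\|_\infty\le\E(t_0+|\xi|)^{L+2}\le k^{o(1)}/\sqrt d. \]
By Lemma \ref{Lrem}(3), $\int g\tau_\alpha=d^{-1/2}+O(1/d)$. Lemmas \ref{Lnorm} and \ref{Luniform} give a number $\beta=k^{o(1)}\sqrt{n/d}$ such that, with high probability and for all $\alpha$ under consideration,
\[ \|g[A]\|\le\beta,\qquad\langle g[A],B_\alpha\rangle\ge\frac{n^2}{2\sqrt d},\qquad\|B_\alpha\|_F\le n\log n. \]

Take $W=I-\sign(\lambda_{L+2})\,g[A]/\beta$. Then $0\le W\le2I$, so $\|W-\Pi W\Pi\|_F\le4\sqrt{D(L)}$. As $B_\alpha$ has zero diagonal,
\[ \sign(\lambda_{L+2})\langle\Pi W\Pi,B_\alpha\rangle\le-\frac{n^2}{2\beta\sqrt d}+4\sqrt{D(L)}\,n\log n=-n^{3/2}k^{o(1)}. \]
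If $h_\alpha[A]\in\bp_n$, then \eqref{Etest} implies
\begin{equation}\label{Elast}
|\lambda_{L+2}|\sqrt d\;k^{s/2-o(1)}\le\max(T_L(1),0).
\end{equation}
For $L-2<\alpha<L$, this contradicts Lemma \ref{Lrem}(1).

Finally, suppose $L<\alpha\le s'$. By \eqref{Elambda}, $\lambda_{L+2}\sqrt d\ge c(\alpha-L)k^{-\alpha/2}$. We claim that $T_L(1)\le C(\alpha-L)\log k$. This is clear if $L=-1$. If $L\ge0$, then $p_L(1)=1$ at $\alpha=L$. Moreover, \eqref{Elambda} gives $\partial_\alpha\log\lambda_\ell\ge-C\log k$ on $[L,s']$ for all $\ell\le L$. Hence $p_L(1)\ge k^{-C(\alpha-L)}$, which proves the claim. Cancelling $\alpha-L$ in \eqref{Elast} leaves $k^{(s-s')/2-o(1)}\le C\log k$. This is false for large $n$, and the proof is complete.
\end{proof}

\section{Concluding remarks}\label{Send}

\subsection{Other distributions}
Critical exponents cannot increase on passing to a principal submatrix. This extends the upper bound to dependent and non-uniform points.

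\begin{corollary}\label{Cdensity}
Let $2\le k\le n$, and let $A$ be the Gram matrix of random points $y_1,\dots,y_n\in S^{k-1}$. Suppose that each $y_i$, conditionally on the preceding points, has a density at most $\kappa=\kappa(n)$ with respect to $\sigma$. Then for every fixed $\delta>0$, with high probability
\[ \gamma(n,k)-2\le\CE^\phi(A),\ \CE^\psi(A)\le(1+\delta)\,\gamma(\lceil2\kappa n\rceil,k). \]
In particular, both exponents are of order $n^{1/(k-1)}$ if $k$ and $\kappa$ are fixed. They are $(1+o(1))\gamma(n,k)$ if $\gamma(n,k)\to\infty$ and $\log(2\kappa)=o(\min(k,\log n))$.
\end{corollary}

\begin{proof}
The joint law of the $y_i$ is absolutely continuous, and positive rescalings of the vectors do not change the critical exponents. So the lower bound follows from Theorem \ref{Tgeneric}(1).

For the upper bound, generate the $y_i$ one after another by rejection sampling from a sequence of independent uniform points. Each proposal is accepted with conditional probability $1/\kappa$. Hence with high probability $A$ is a principal submatrix of $A_{N,k}$, where $N=\lceil2\kappa n\rceil$, and Theorem \ref{Tmain}(1) applies. The last two assertions follow from Lemma \ref{Lgrowth}.
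\end{proof}

\subsection{Open questions}
Theorem \ref{Tmain} determines the critical exponent of $A_{n,k}$ to first order only. By Theorem \ref{Tgeneric}, $\CE^\phi(A_{n,k})-\gamma\ge-2$ almost surely. We do not know whether this difference is bounded above in probability for fixed $k\ge3$. For fixed $k\ge3$ and a non-uniform density, Corollary \ref{Cdensity} gives the order of the critical exponent but not the leading constant.

\begin{thebibliography}{99}

\bibitem{Bas} J.~S. Baslingker, \emph{On Hadamard powers of random Wishart matrices}, arXiv:2210.15320.

\bibitem{BD} J.~S. Baslingker and B.~Dan, \emph{On Hadamard powers of positive semi-definite matrices}, arXiv:2201.04443.

\bibitem{BE} R.~Bhatia and L.~Elsner, \emph{Positivity preserving Hadamard matrix functions}, Positivity 11 (2007), 583--588.

\bibitem{BG} L.~Bouthat and D.~Guillot, \emph{A finite-order characterization of entrywise positivity preservers}, arXiv:2608.15904.

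\bibitem{CS} X.~Cheng and A.~Singer, \emph{The spectrum of random inner-product kernel matrices}, Random Matrices Theory Appl. 2 (2013), 1350010.

\bibitem{CDL} A.~Cohen, M.~A. Davenport, and D.~Leviatan, \emph{On the stability and accuracy of least squares approximations}, Found. Comput. Math. 13 (2013), 819--834.

\bibitem{DX} F.~Dai and Y.~Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{FM} Z.~Fan and A.~Montanari, \emph{The spectral norm of random inner-product kernel matrices}, arXiv:1507.05343.

\bibitem{FHJU} F.~Filbir, R.~Hielscher, T.~Jahn, and T.~Ullrich, \emph{Marcinkiewicz--Zygmund inequalities for scattered and random data on the $q$-sphere}, arXiv:2303.00045.

\bibitem{FH} C.~H. FitzGerald and R.~A. Horn, \emph{On fractional Hadamard powers of positive definite matrices}, J. Math. Anal. Appl. 61 (1977), 633--642.

\bibitem{GMMM} B.~Ghorbani, S.~Mei, T.~Misiakiewicz, and A.~Montanari, \emph{Linearized two-layers neural networks in high dimension}, Ann. Statist. 49 (2021), 1029--1054.

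\bibitem{GKR} D.~Guillot, A.~Khare, and B.~Rajaratnam, \emph{Complete characterization of Hadamard powers preserving Loewner positivity, monotonicity, and convexity}, J. Math. Anal. Appl. 425 (2015), 489--507.

\bibitem{Hiai} F.~Hiai, \emph{Monotonicity for entrywise functions of matrices}, Linear Algebra Appl. 431 (2009), 1125--1146.

\bibitem{Jain} T.~Jain, \emph{Hadamard powers of some positive matrices}, Linear Algebra Appl. 528 (2017), 147--158.

\bibitem{KNH} D.~Kogan, S.~Nandy, and J.~Huang, \emph{Extremal eigenvalues of random kernel matrices with polynomial scaling}, arXiv:2410.17515.

\bibitem{Kov} O.~Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001), 3037--3047.

\bibitem{Levin} B.~Ya. Levin, \emph{Lectures on Entire Functions}, American Mathematical Society, 1996.

\bibitem{LY} Y.~M. Lu and H.-T. Yau, \emph{An equivalence principle for the spectrum of random inner-product kernel matrices with polynomial scalings}, arXiv:2205.06308.

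\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem{Rud} M.~Rudelson, \emph{Random vectors in the isotropic position}, J. Funct. Anal. 164 (1999), 60--72.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{ZH} B.~Zhang and S.~Horvath, \emph{A general framework for weighted gene co-expression network analysis}, Stat. Appl. Genet. Mol. Biol. 4 (2005), Article 17.

\end{thebibliography}

\end{document}
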